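# Exact finite-temperature solution of the one-, two-, and three-channel Anderson model for a Ce³⁺ impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the hybridization expansion of the wide-band Anderson model with $N$ spin states and $M$ channels, including all crossing diagrams. The case $N=2$, $M=3$ is the three-configuration Ce³⁺ model of Kim and Cox with equal hybridization widths. We obtain closed formulas for the partition function and for the impurity Green's function at the lowest Matsubara frequency. They hold at every temperature and valence and for arbitrary level splittings, so they cover the one-, two-, and three-channel regimes. The derivation uses neither the Bethe ansatz nor a large-$N$ limit. It also shows that the summed series converge for every hybridization width. For unequal widths, the underlying reduction of the diagrams remains exact to first order in their difference.

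## I. Introduction

Our knowledge of the Kondo effect comes from several complementary methods [1]. The Bethe ansatz gives thermodynamics, conformal field theory describes the neighborhood of fixed points, and the numerical renormalization group follows the crossovers. The non-crossing approximation (NCA) gives both thermodynamics and spectra, but discards every diagram in which conduction electron lines cross.

With several screening channels the ground state can be a non-Fermi liquid [2]. Kim and Cox [3] showed that a cubic Ce³⁺ ion, with its $f^0$, $f^1$ and $f^2$ configurations retained, can realize one-, two-, or three-channel screening. They calculated its properties within the NCA, which is controlled only at large degeneracy [4].

Much has been learned since. The channel-anisotropic Kondo model has a Bethe ansatz solution [5]. The closest work to ours is the solution of the $SU(N)\times SU(M)$ Anderson model by Bolech and Andrei [6], a family that contains the Ce model with equal widths. Their free energy is determined by infinitely many coupled nonlinear integral equations, derived under the string hypothesis. Finite systems of integral equations are known for some single-channel models [7]. Linear differential equations have been proposed for the partition functions of exchange models, which have no charge fluctuations [8,9], and of a related boundary field theory [10].

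None of these exact methods gives the Green's function. It is known near fixed points [11,12], on the low-energy flow out of the two-channel fixed point [13], and at large degeneracy [4]. Recent studies of three-channel crossovers are numerical [14].

Here we express the partition function as a finite sum of residues of one explicit function, with no equation left to solve. A small modification of that function gives $G(i\pi T)$. To our knowledge this is the first exact result for the Green's function of an overscreened Anderson model that holds at all temperatures.

We add to the action a term that vanishes on the physical Hilbert space. Every collision of pseudo-particles then either leaves their Matsubara frequencies unchanged or moves them closer together, and only the first kind can occur in a closed diagram. This mechanism resembles the triangularity in Sutherland's model [15], and Capelli identities for Manin matrices [16] suggested it to us. No result of those works is needed.

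Section II defines the model and Section III sums the diagrams. Section IV states and derives the main formulas. Section V treats the Ce ion, gives a recursion for evaluating the formulas, and checks a solvable case. Section VI concludes, and two appendices contain the convergence estimates.

## II. Model Hamiltonian

The impurity has $N$ states $|\sigma\rangle$ and $M$ states $|a\rangle$ of opposite fermion parity. With $d_{\sigma a}=|a\rangle\langle\sigma|$,

$$
H=\sum_{\epsilon\sigma a}\epsilon\,c^\dagger_{\epsilon\sigma a}c_{\epsilon\sigma a}
+\sum_\sigma h^0_\sigma|\sigma\rangle\langle\sigma|+\sum_a e^0_a|a\rangle\langle a|
+\sum_{\epsilon\sigma a}V_a\,(d^\dagger_{\sigma a}c_{\epsilon\sigma a}+{\rm h.c.}).
\tag{1}
$$

The band is Lorentzian, with half-width $D$ and density of states $\rho_0$ at the Fermi level. The $V_a$ are real and $\Gamma_a=\pi\rho_0V_a^2$. Except in Sec. IV C, all $\Gamma_a$ equal $\Gamma$. A particle-hole transformation exchanges the two multiplets, so we may assume $N\le M$.

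In the Ce model [3], $|\sigma\rangle$ is the $f^1\Gamma_7$ doublet, $|a=1\rangle$ is $f^0$, and $|a=2,3\rangle$ is the $f^2\Gamma_3$ doublet. Channel 1 consists of $\Gamma_7$ electrons. Channels 2 and 3 consist of $\Gamma_8$ holes with reversed spin, with the phase factors absorbed into the hole operators. This brings the model to the form (1). Equal widths are the case used for all the numerical results of Ref. [3].

With $\beta=1/T$, we calculate

$$
Z=\frac{{\rm Tr}\,e^{-\beta H}}{{\rm Tr}\,e^{-\beta H_{\rm band}}},\qquad
S_{\sigma a}=1-2i\Gamma\,G_{\sigma a}(i\pi T),
\tag{2}
$$

where $G_{\sigma a}(i\omega)=-\int_0^\beta d\tau\,e^{i\omega\tau}\langle d_{\sigma a}(\tau)d^\dagger_{\sigma a}\rangle$. The quantity $S_{\sigma a}$ is the elastic scattering amplitude of a conduction electron, continued to the frequency $i\pi T$. In terms of the spectral function,

$$
1-{\rm Re}\,S_{\sigma a}=2\Gamma\!\int\! d\omega\,\frac{\pi T\,\rho_{\sigma a}(\omega)}{\omega^2+\pi^2T^2},\qquad
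{\rm Im}\,S_{\sigma a}=2\Gamma\!\int\! d\omega\,\frac{\omega\,\rho_{\sigma a}(\omega)}{\omega^2+\pi^2T^2}.
\tag{3}
$$

It therefore measures the height and the particle-hole asymmetry of the Kondo resonance.

Following Haldane [17], we introduce levels $h_\sigma,e_a$ renormalized at the scale $2\pi T$:

$$
h^0_\sigma=h_\sigma+\frac{M\Gamma}{\pi}\ln K,\qquad
e^0_a=e_a+\frac{N\Gamma}{\pi}\ln K,\qquad K=\frac{D}{2\pi T}.
\tag{4}
$$

Their logarithmic dependence on $T$ must be included in temperature derivatives. We take the wide-band limit as in renormalized perturbation theory: we expand $Z$ and $ZS_{\sigma a}$ in $\Gamma$ at fixed $h_\sigma,e_a,T$ and let $D\to\infty$ in each coefficient. We will prove that these limits exist and that the resulting series converge.

## III. Summation of the crossing diagrams

### A. Pseudo-particle action

Write $d_{\sigma a}=b_a^\dagger f_\sigma$ with bosons $b_a$ and fermions $f_\sigma$, and add $\lambda(n_f+n_b)$ to $H$ [18]. The total number $n_f+n_b$ is conserved and equals one in physical states. The normalized grand partition function is therefore

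$$
\Xi(\lambda)=1+Z\,e^{-\beta\lambda}+O(e^{-2\beta\lambda}).
\tag{5}
$$

We measure Matsubara frequencies in units of $2\pi T$, with $n$ a half-integer and $m$ an integer. Integrating out the band gives the action

$$
\mathcal A=\sum x_{\sigma n}\bar f_{\sigma n}f_{\sigma n}+\sum y_{am}\bar b_{am}b_{am}
-i\Gamma\sum_{\sigma aq}\kappa_{\sigma a}(q)\,\varphi(q)\,\bar d_{\sigma aq}d_{\sigma aq}.
\tag{6}
$$

Here $\kappa_{\sigma a}(q)={\rm sgn}\,q$, $\varphi(q)=K/(K+|q|)$, and

$$
x_{\sigma n}=\lambda+h^0_\sigma-2\pi iTn,\quad y_{am}=\lambda+e^0_a-2\pi iTm,\quad
d_{\sigma aq}=\sqrt T\sum_m\bar b_{am}f_{\sigma,m+q}.
$$

The Green's function follows from an action of the same form. Fix a pair $(\sigma_0,a_0)$ and reverse the sign of $\kappa_{\sigma_0a_0}(q)$ at $q=\frac12$ only. The mode $d=d_{\sigma_0a_0,1/2}$ is Grassmann odd, so $d^2=0$, and the weight $e^{-\mathcal A}$ is multiplied by exactly $1-2i\Gamma\varphi(\frac12)\bar dd$. In the wide-band limit, $Z$ in Eq. (5) is then replaced by $ZS_{\sigma_0a_0}$. This is a finite-temperature counterpart of the boundary-state formula for the scattering amplitude [11].

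Both kernels can be written as

$$
\kappa_{\sigma a}(q)={\rm sgn}(q+\alpha_\sigma-\alpha'_a).
\tag{7}
$$

For $Z$, all offsets vanish. For $ZS_{\sigma_0a_0}$, the only nonzero offsets are $\alpha_{\sigma_0}=-\frac13$ and $\alpha'_{a_0}=\frac13$. We treat the two cases together.

### B. A term that vanishes on physical states

Let $\tilde n(q)=\int_0^\beta d\tau\,e^{-2\pi iTq\tau}n(\tau)$ for integer $q$. With ${\rm sgn}\,0=0$, define

$$
\mathcal A'=i\Gamma T\sum_{|q|\le K}{\rm sgn}(q)\,\tilde n_f(q)\,\tilde n_b(-q).
\tag{8}
$$

**Lemma 1.** Adding $\mathcal A'$ to the action does not change the first two terms of Eq. (5).

*Proof.* The term vanishes in the empty sector. In the physical sector, the hybridization expansion is a sum over histories of the impurity state. On each history, $n_f(\tau)$ and $n_b(\tau)$ are real functions whose sum is one. Hence $\tilde n_b(-q)=-\tilde n_f(-q)$ for $q\ne0$, and

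$$
\mathcal A'=-i\Gamma T\sum_{|q|\le K}{\rm sgn}(q)\,|\tilde n_f(q)|^2=0. \qquad\square
$$

From now on $\Xi$ refers to $\mathcal A+\mathcal A'$.

### C. Reduction to forward scattering

Appendix A shows that the wide-band limit is unchanged if we remove the cutoffs from the vertices and instead restrict all lines to $|n|,|m|\le K$, with $K$ an integer. The two interactions then combine into

$$
-i\Gamma T\sum_{\sigma a}\ \sum_{n+m'=n'+m}\big[\kappa_{\sigma a}(n-m)-{\rm sgn}(n-n')\big]\,
\bar f_{\sigma n}f_{\sigma n'}\,\bar b_{am'}b_{am}.
\tag{9}
$$

**Lemma 2.** In a vacuum diagram built from the vertex (9), a frequency assignment contributes only if $n=n'$ and $m=m'$ at every vertex.

*Proof.* Label each fermion line by its frequency plus $\alpha_\sigma$, and each boson line by its frequency plus $\alpha'_a$. At a vertex, the incoming labels are $p'=n'+\alpha_\sigma$ and $k=m+\alpha'_a$. The outgoing labels are $p=n+\alpha_\sigma$ and $k'=m'+\alpha_a'$. The conservation law $p+k'=p'+k$ gives

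$$
(p'^2+k^2)-(p^2+k'^2)=2(p-k)(p'-p).
\tag{10}
$$

The bracket in Eq. (9) equals ${\rm sgn}(p-k)+{\rm sgn}(p'-p)$, and $p-k$ is never zero. At a nonvanishing vertex, the expression (10) is therefore nonnegative, and it is zero only if $p=p'$.

Each line of a vacuum diagram is incoming once and outgoing once, so the sum of (10) over all vertices is zero. Every term of that sum must vanish. $\square$

We may thus replace (9) by its forward part,

$$
-i\Gamma T\sum\kappa_{\sigma a}(n-m)\,(\bar f_{\sigma n}f_{\sigma n})(\bar b_{am}b_{am}).
$$

The two bilinears are generated by $-\partial/\partial x_{\sigma n}$ and $-\partial/\partial y_{am}$ acting on the Gaussian integral $\prod x_{\sigma n}/\prod y_{am}$. Introduce

$$
u_\sigma=\frac{i(\lambda+h_\sigma)}{2\pi T},\qquad w_a=\frac{i(\lambda+e_a)}{2\pi T},\qquad
g=\frac{\Gamma}{2\pi T},\qquad\gamma=\frac{ig}{\pi}.
\tag{11}
$$

Then, to all orders in $\Gamma$,

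$$
\Xi(\lambda)=C\,e^{(M-N)\beta\lambda/2}\lim_{K\to\infty}
\exp\Big[-\frac\gamma2\sum_{\sigma a n m}\kappa_{\sigma a}(n-m)\frac{\partial^2}{\partial u_{\sigma n}\partial w_{am}}\Big]\Pi_K,
\tag{12}
$$

where

$$
\Pi_K=\frac{\prod_\sigma\prod_{|n|<K}(1+u_{\sigma n}/n)}{\prod_a\big[-2\pi i\,w_{a0}\prod_{0<|m|\le K}(1+w_{am}/m)\big]},\qquad
C=2^Ne^{\beta(\sum_ae_a-\sum_\sigma h_\sigma)/2}.
$$

After differentiating, one sets $u_{\sigma n}=u_\sigma+M\gamma\ln K$ and $w_{am}=w_a+N\gamma\ln K$, as required by Eq. (4). The prefactor is fixed at $\Gamma=0$, where Euler's products for the sine and cosine give

$$
\Xi_0=\prod_\sigma\big(1+e^{-\beta(\lambda+h_\sigma)}\big)\Big/\prod_a\big(1-e^{-\beta(\lambda+e_a)}\big).
\tag{13}
$$

## IV. Finite temperature analysis

We first define the function in which the results are expressed. For $a=1,\dots,M$, let $r_{a1}<r_{a2}<\cdots$ be the points of independent unit-rate Poisson processes on the positive axis. Let $\xi$ be an independent standard normal variable, and write $\mathbb E$ for the average. Set

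$$
\Phi(z)=\lim_{K\to\infty}K^{-z}e^{-\frac12M\gamma\ln^2K}\prod_{j=1}^K\Big(1+\frac{z+\gamma\sum_a\ln r_{aj}}{j-\frac12}\Big),
\tag{14}
$$

$$
Q(u,w;\gamma)=\mathbb E\Big[\prod_ar_{a1}^{\,w_a}\prod_\sigma\Phi(u_\sigma+\sqrt\gamma\,\xi)\Big].
\tag{15}
$$

At $\gamma=0$ this is a ratio of Euler gamma functions.

Define $Q^\pm_{\sigma a}$ in the same way, with one change. In the single factor $\Phi$ that belongs to $\sigma$, and for the single channel $a$, replace $r_{aj}$ by $r_{a,j\pm1}$. Here $\ln r_{a0}$ stands for $\ln r_{a1}-1/w_a$.

**Theorem.** Let $N\le M$, $s=1+(M-N)/2$, and $\Gamma_a=\Gamma$. For every $T>0$ and all real levels $h_\sigma,e_a$, the following statements hold in the wide-band limit.

(i) The partition function is

$$
Z=C\oint\frac{\beta\,d\lambda}{2\pi i}\;e^{s\beta\lambda}\,
\frac{Q(sg+u,w;\gamma)\;Q(sg-u,-w;-\gamma)}{\prod_a\beta(\lambda+e_a)} .
\tag{16}
$$

The contour encircles the points $-e_a$ counterclockwise within $|{\rm Im}\,\lambda|<\pi T$.

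(ii) The scattering amplitude is given by

$$
ZS_{\sigma a}=C\oint\frac{\beta\,d\lambda}{2\pi i}\;e^{s\beta\lambda}\,
\frac{Q^-_{\sigma a}(sg+u,w;\gamma)\;Q^+_{\sigma a}(sg-u,-w;-\gamma)}{\prod_{a'}\beta(\lambda+e_{a'})} .
\tag{17}
$$

(iii) Both right-hand sides are entire functions of $\Gamma$. The hybridization expansions of $Z$ and $ZS_{\sigma a}$ converge to them for every $\Gamma$.

### A. Equal widths: the partition function

*Projection onto physical states.* We work first at a fixed order in $\Gamma$. The function $\Xi$ has period $2\pi iT$. By Eq. (5), $Z$ is the integral of $\beta e^{\beta\lambda}\Xi/2\pi i$ upward over one period at large positive ${\rm Re}\,\lambda$.

Move this segment to the left. The horizontal pieces cancel by periodicity. By Eq. (13) and Appendix A, the integrand on the far left is bounded by $|e^{(1+M-N)\beta\lambda}|$ times a power of $|\lambda|$, so it tends to zero.

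At finite $K$, Eq. (12) has poles only at $\lambda=-e_a$ modulo $2\pi iT$. By the maximum principle the same holds for its limit. Hence

$$
Z=\oint\frac{\beta\,d\lambda}{2\pi i}\,e^{\beta\lambda}\,\Xi(\lambda)
\tag{18}
$$

on the contour of the theorem. The limit in Eq. (12) is uniform on this contour, so we can evaluate the integral at finite $K$. The exponential factors combine into $e^{s\beta\lambda}$.

*Separation of positive and negative frequencies.* Shift $\lambda\to\lambda-(N\Gamma/\pi)\ln K$, which at each order adds only total derivatives. This produces a factor $K^{-2Nsg}$ and moves the evaluation point to

$$
u_{\sigma n}=u_\sigma+(M-N)\gamma\ln K,\qquad w_{am}=w_a .
\tag{19}
$$

Put $U_n=\sum_\sigma\partial/\partial u_{\sigma n}$, $W_m=\sum_a\partial/\partial w_{am}$, and $U_\pm=\sum_{\pm n>0}U_n$. Then

$$
\sum_{n,m}{\rm sgn}(n-m)U_nW_m=(U_+-U_-)\sum_mW_m-2\!\!\sum_{0<n<m}\!\!U_nW_m+2\!\!\sum_{m<n<0}\!\!U_nW_m .
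$$

The operator $U_++U_-+\sum_mW_m$ acts as $-2\pi iT\,d/d\lambda$. Integration by parts against $e^{s\beta\lambda}$ replaces it by $2\pi is$. All these operators commute, so we may substitute $\sum_mW_m=2\pi is-U_+-U_-$ in the exponent of Eq. (12). The exponent becomes

$$
\Big[sgU_++\frac\gamma2U_+^2+\gamma\!\!\sum_{0<n<m}\!\!U_nW_m\Big]
-\Big[sgU_-+\frac\gamma2U_-^2+\gamma\!\!\sum_{m<n<0}\!\!U_nW_m\Big].
\tag{20}
$$

No term couples frequencies of opposite sign, and none acts on $w_{a0}$. The $m=0$ factors give the denominator of Eq. (16). The other factors give

$$
R_K(sg+u,w;\gamma)\,R_K(sg-u,-w;-\gamma),
$$

where

$$
R_K(u,w;\gamma)=\exp\Big[\frac\gamma2U_+^2+\gamma\!\!\sum_{0<n<m}\!\!U_nW_m\Big]
\frac{\prod_\sigma\prod_{0<n<K}(1+u_{\sigma n}/n)}{\prod_a\prod_{m=1}^K(1+w_{am}/m)}
\tag{21}
$$

is evaluated at the point (19).

*Evaluation of the derivatives.* For ${\rm Re}\,w_{am}>-1$ we have $(1+w_{am}/m)^{-1}=\mathbb E\,e^{-w_{am}t_{am}/m}$, with independent exponential variables $t_{am}$ of mean one. We also have $e^{\gamma U_+^2/2}=\mathbb E\,e^{\sqrt\gamma\,\xi U_+}$. Inside the average, the operator in Eq. (21) is just the translation

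$$
u_{\sigma n}\to u_{\sigma n}+\sqrt\gamma\,\xi-\gamma\sum_a\sum_{n<m\le K}t_{am}/m .
$$

The ratios $r_{am}/r_{a,m+1}$ of successive Poisson points are independent, with density $mx^{m-1}$ on $(0,1)$ [19]. We may therefore take $t_{am}=m\ln(r_{a,m+1}/r_{am})$. With $\hat r_{aj}=Kr_{aj}/r_{a,K+1}$,

$$
\sum_{m=j}^Kt_{am}/m=\ln K-\ln\hat r_{aj}.
\tag{22}
$$

The argument of the fermion factor with $n=j-\frac12$ is now

$$
u_\sigma+\sqrt\gamma\,\xi-N\gamma\ln K+\gamma\sum_a\ln\hat r_{aj}.
$$

Remove the term $-N\gamma\ln K$ with the Gaussian identity $\mathbb E\,P(\xi+c)=\mathbb E[P(\xi)e^{c\xi-c^2/2}]$, valid for polynomials $P$ and complex $c$. The result is

$$
R_K=K^{\sum u_\sigma-\sum w_a}\,e^{\frac12N(M-N)\gamma\ln^2K}\,Q_K .
\tag{23}
$$

Here $Q_K$ is the average (15) with the product (14) stopped at $K$ and with $\hat r$ in place of $r$.

The two prefactors (23) multiply to $K^{2Nsg}$, which cancels the factor produced by the shift of $\lambda$. At finite $K$ we have thus obtained exactly Eq. (16) with $Q_K$ in place of $Q$.

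Appendix B proves that $Q_K$ is holomorphic and tends to $Q$ locally uniformly for ${\rm Re}\,w_a>-1$ and all complex $u,\gamma$. The contour has $|{\rm Re}\,w_a|<\frac12$. The finite-$K$ integrals therefore converge to an entire function of $\Gamma$, and their Taylor coefficients converge to its Taylor coefficients. By Eq. (18), they also converge to those of $Z$. This proves (i), and (iii) for $Z$.

### B. Equal widths: the Green's function

Reversing $\kappa_{\sigma a}(\frac12)$ multiplies the operator in Eq. (12) by

$$
\exp\Big[\gamma\sum_m\frac{\partial^2}{\partial u_{\sigma,m+1/2}\,\partial w_{am}}\Big].
\tag{24}
$$

This commutes with the operators used above, so the steps leading to Eq. (20) are unchanged. Its terms act as follows.

- For $m\ge1$, the derivative $\partial/\partial w_{am}$ becomes $-t_{am}/m=\ln\hat r_{am}-\ln\hat r_{a,m+1}$. In the factor $j=m+1$ of spin $\sigma$, this replaces $\hat r_{aj}$ by $\hat r_{a,j-1}$.
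- For $m=0$, the fermion factor is linear in $u_{\sigma,1/2}$, so the exponential stops at first order. The derivative multiplies $1/w_{a0}$ by $-1/w_a$. In the factor $j=1$, this replaces $\ln\hat r_{a1}$ by $\ln\hat r_{a1}-1/w_a$.
- For $m\le-1$, the term cancels the corresponding term in the second bracket of Eq. (20). In the factor $j=|m|$, this replaces $\hat r_{aj}$ by $\hat r_{a,j+1}$.

The first two replacements define $Q^-_{\sigma a}$ and the third defines $Q^+_{\sigma a}$. Appendix B covers both functions. This proves (ii) and completes (iii). $\square$

### C. Unequal widths

For general $\Gamma_a$, use $\sum_a\Gamma_an_a$ in place of $\Gamma n_b$ in Eq. (8), where $n_a=\bar b_ab_a$. Lemma 2 and Appendix A do not require equal widths. Equation (12) therefore holds with $\gamma_a=i\Gamma_a/2\pi^2T$ inside the sum. The level shifts become $\sum_a\gamma_a\ln K$ for $u_\sigma$ and $N\gamma_a\ln K$ for $w_a$.

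Only Lemma 1 changes. On a physical history, $\mathcal A'$ is now linear in the differences $\Gamma_a-\Gamma_{a'}$ and odd under $\tau\to\beta-\tau$. A history and its reverse have equal weight, because $H$ is a real symmetric matrix in the occupation basis. We may thus replace $e^{-\mathcal A'}$ by $\cosh\mathcal A'$.

It follows that, at every order of the hybridization expansion, the coefficient of $e^{-\beta\lambda}$ in Eq. (12) equals $Z$ up to terms of second order in the differences of the widths.

## V. Evaluation of the formulas

### A. The Ce³⁺ ion

Take $h_\sigma=\epsilon_1\mp B$, where $B$ is the Zeeman energy, and $e_a=(\epsilon_0,\epsilon_2,\epsilon_2)$. Then $s=\frac32$. For real $\lambda$, the two factors $Q$ in Eq. (16) are complex conjugates. Put

$$
F(\lambda)=e^{3\beta\lambda/2}\,\big|Q(\tfrac32g+u,w;\gamma)\big|^2 .
$$

The simple and double poles give

$$
Z=4T^2e^{\beta(\epsilon_0/2-\epsilon_1+\epsilon_2)}\,
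\frac{F(-\epsilon_0)-F(-\epsilon_2)-(\epsilon_2-\epsilon_0)F'(-\epsilon_2)}{(\epsilon_2-\epsilon_0)^2}.
\tag{25}
$$

This covers the one-channel regime $\epsilon_2>\epsilon_0$ and the two-channel regime $\epsilon_2<\epsilon_0$ of Ref. [3]. On the three-channel line the poles merge, and

$$
Z=2T^2e^{\beta(3\epsilon_0/2-\epsilon_1)}F''(-\epsilon_0).
\tag{26}
$$

At $\Gamma=B=0$, Eq. (26) reduces to $3e^{-\beta\epsilon_0}+2e^{-\beta\epsilon_1}$, as it must. Entropy, specific heat, susceptibility and valence follow by differentiating $-T\ln Z$.

In the notation of Ref. [3], the spectral function in Eq. (3) is $\rho_{01}(\omega)$ for $a=1$ and $\rho_{12}(-\omega)$ for $a=2,3$. Equation (17) thus gives two exact integrals of each spectral function at every temperature.

### B. Recursion and differential equation

The function $Q$ can be evaluated without random variables. Define polynomials $p_j(v)$ by $p_0=1$ and

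$$
\prod_a\Big(1+\frac{w_a+\gamma\partial_v}{j}\Big)p_j
=\prod_\sigma\Big(1+\frac{u_\sigma+v+\gamma\partial_v}{j-\frac12}\Big)p_{j-1}.
\tag{27}
$$

Each step is a finite triangular linear system.

In Eq. (21), the double sum shifts $w_{am}$ by $\gamma\partial_v$, acting on the fermion factors with $n<m$. The remaining operator obeys $e^{\gamma\partial_v^2/2}v=(v+\gamma\partial_v)e^{\gamma\partial_v^2/2}$. Hence $R_K=p_K\big((M-N)\gamma\ln K\big)$, and Eq. (23) gives

$$
Q=\lim_{K\to\infty}K^{\sum w_a-\sum u_\sigma}e^{-\frac12N(M-N)\gamma\ln^2K}\,p_K\big((M-N)\gamma\ln K\big).
\tag{28}
$$

At each pole in Eq. (16), one of the $w_a$ vanishes. Put $P_j=p_j\prod_{l=1}^j(l-\frac12)^N/l^M$. The recursion then states that the series $\Psi(x)=\sum_je^{jx}P_j(\gamma x)$ solves, term by term,

$$
\prod_{a=1}^M(\partial_x+w_a)\,\Psi=e^x\prod_{\sigma=1}^N\big(\partial_x+\gamma x+u_\sigma+\tfrac12\big)\,\Psi .
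\tag{29}
$$

For Ce this is a linear equation of third order. Dropping $\partial_x$ on the right gives equations of the form proposed for exchange models in Ref. [8] ($N=1$) and Ref. [9] ($M=2$). We note this resemblance without claiming control of the exchange limit.

### C. An all-orders check

For $N=M=1$ the model is a noninteracting resonant level, although its hybridization expansion contains every crossing topology. At $w=0$, Eq. (27) is solved by

$$
\sum_j\zeta^jP_j(v)=(1-\zeta)^{-u-v-1/2}\,e^{-\gamma\,{\rm Li}_2(\zeta)} .
$$

Equation (28) gives $P_j(0)\sim Q\,j^{u-1/2}/\sqrt\pi$. Comparing the singularities at $\zeta=1$ yields

$$
Q=\frac{\sqrt\pi\,e^{-\gamma\pi^2/6}}{\Gamma_{\rm E}(u+\frac12)},
$$

where $\Gamma_{\rm E}$ is Euler's gamma function. Equation (16) becomes

$$
Z=\frac{2\pi\,e^{-\beta(h+e)/2}}{\big|\Gamma_{\rm E}\big(\frac12+\frac{\Gamma+i(h-e)}{2\pi T}\big)\big|^{2}},
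\tag{30}
$$

which is the known free-fermion determinant.

The reversed kernel is now ${\rm sgn}(n-m-1)$. Relabeling $n$ shifts $u$ by one in $\Pi_K$, and moving the end factor contributes a sign $-1$. The functional equation of $\Gamma_{\rm E}$ then gives

$$
S=\frac{\frac12+u-g}{\frac12+u+g}=1-\frac{2i\Gamma}{i\pi T-(h-e)+i\Gamma},\qquad u=\frac{i(h-e)}{2\pi T},
$$

which is again the known result.

## VI. Discussion and Conclusion

For equal widths and a wide band, the diagrams omitted by the NCA can be summed together with those it keeps. The thermodynamics of the Ce model in all three regimes is contained in Eq. (25). More generally, Eq. (16) replaces the infinite nonlinear system of the thermodynamic Bethe ansatz by a linear recursion, with no assumption about Bethe roots.

Equation (17) supplies information that the Bethe ansatz has not provided. It follows the scattering amplitude at frequency $i\pi T$ through the mixed-valence and Kondo crossovers. Numerical renormalization group, Monte Carlo and NCA spectra can be tested against it without analytic continuation.

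The results have definite limits. The wide-band limit was taken coefficient by coefficient, and we have not estimated finite-bandwidth corrections. Reversing the kernel at a single higher frequency does not give the form (7), so the argument does not yield the full spectral function, the resistivity or the thermopower. Unequal widths are treated only to first order in their difference. We have also not extracted the $T\to0$ asymptotics of $Q$.

## Appendix A: Equivalence of the two cutoffs

We compare the connected vacuum diagrams of $\mathcal A+\mathcal A'$ in two schemes. Scheme I has the vertex cutoffs of Eqs. (6) and (8). Scheme II has the line cutoff of Sec. III C. The $\ln K$ terms in Eq. (4) are treated as counterterms, so in this appendix $x$ and $y$ contain the renormalized levels. All estimates are locally uniform in $\lambda$ away from the zeros of $x$ and $y$.

*Power counting.* The vertices are bounded uniformly in $K$, and a line of frequency $n$ is $O(1/(1+|n|))$. A connected subdiagram with $V$ vertices and $I$ lines has $I-V+1$ free frequencies. Its degree of divergence is therefore $1-V$, and only lines that return to their own vertex (tadpoles) can cause a divergence.

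*Tadpoles.* Those of $\mathcal A'$ carry $q=0$ and vanish. The hybridization tadpole on a fermion line is $-i\Gamma T\sum_{am}\kappa_{\sigma a}(n-m)/y_{am}$, with the appropriate cutoff. At fixed $n$, its terms are $-\Gamma/(2\pi|m|)+O(m^{-2})$, so the counterterm in Eq. (4) cancels the divergence. The finite parts agree in the two schemes because

$$
\sum_{m>0}\frac{\varphi(m)-\theta(K-m)}{m}\ \longrightarrow\ \int_0^\infty\frac{dt}{t}\Big[\frac1{1+t}-\theta(1-t)\Big]=0 .
\tag{A1}
$$

Splitting the sum at $|m|=2|n|$ shows that the subtracted tadpole is $O(\ln(2+|n|))$, uniformly in $K$. Tadpoles on boson lines are treated identically.

*Diagrams with at least two vertices.* Sum the tadpoles first. The remaining summand is bounded by a constant times $\prod_{\rm lines}(1+|n|)^{-1+\delta}$, for any $\delta>0$. Weinberg's theorem [20] states that such a sum converges absolutely when every subdiagram has negative degree, and this holds for small $\delta$. The summands of the two schemes have the same pointwise limit. Dominated convergence then gives the same sum.

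*The first-order diagram.* This is $-i\Gamma T\sum\kappa_{\sigma a}(q)/(x_{\sigma n}y_{am})$, with $q=n-m$. Use

$$
\frac1{xy}=\frac{1/x-1/y}{2\pi iTq+e_a-h_\sigma}
$$

and sum the numerator at fixed $q$. In scheme I the result is $-\beta(n_F+n_B)$, where $n_F$ and $n_B$ are the Fermi and Bose functions of $\lambda+h_\sigma$ and $\lambda+e_a$. In scheme II, for $|q|<2K$, it is

$$
-\beta(n_F+n_B)\,\theta(K-|q|)-\frac{i\,{\rm sgn}\,q}{\pi T}\ln\Big|1-\frac{|q|}K\Big|+O\Big(\frac1{|K-|q||}\Big).
$$

The first term reproduces scheme I, by Eq. (A1). The second is odd in $q$, while its coefficient is even up to $O(q^{-2})$. It therefore contributes $O(K^{-1}\ln K)$, as does the error term.

The diagrams with a single counterterm contain $\sum_n1/x_{\sigma n}$ and $\sum_m1/y_{am}$. In scheme II each sum exceeds its normal-ordered value by $\beta/2+O(1/K)$. These constants cancel between fermions and bosons, because $\sum_\sigma(h^0_\sigma-h_\sigma)=\sum_a(e^0_a-e_a)$.

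The two schemes thus have the same finite limit at every order. For ${\rm Re}\,\lambda\to-\infty$ with bounded ${\rm Im}\,\lambda$, the bounds on the lines remain valid and the tadpoles grow at most like $\ln|\lambda|$. Each coefficient of $\Xi/\Xi_0$ is then bounded by a power of $\ln|\lambda|$, as needed in Sec. IV A.

## Appendix B: Convergence of $Q_K$

Let $(u,w,\gamma)$ range over a compact set with ${\rm Re}\,w_a>-1$. All constants below are independent of $K$. By Eq. (22),

$$
\ln\hat r_{aj}=\ln j+Y_{aj},\qquad Y_{aj}=-\sum_{m=j}^K\frac{t_{am}-1}{m}+O(1/j).
$$

For $|\vartheta|\le\frac12$ we have $\ln\mathbb E\,e^{\vartheta(t-1)}\le\vartheta^2$. Consequently

$$
\mathbb E\exp\big(\tfrac12\sqrt j\,|Y_{aj}|\big)\le c_0
\tag{B1}
$$

uniformly in $j$. Convexity of the exponential, with weights proportional to $j^{-3/2}$, then gives

$$
\mathbb E\exp\Big(b\sum_{J<j\le K}\frac{|Y_{aj}|}j\Big)\le c_0\qquad\text{whenever}\qquad 0\le b\sum_{j>J}j^{-3/2}\le\tfrac12 .
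\tag{B2}
$$

Write a factor of the product (14) as $1+\zeta_j+\eta_j$, where

$$
\zeta_j=\frac{z+M\gamma\ln j}{j-\frac12},\qquad \eta_j=\frac{\gamma\sum_aY_{aj}}{j-\frac12}.
$$

The inequality $\ln|(1+\zeta)e^{-\zeta}|\le2\min(|\zeta|,|\zeta|^2)$ implies

$$
|1+\zeta_j+\eta_j|\le\exp\big({\rm Re}\,\zeta_j+8|\zeta_j|^{3/2}+9|\eta_j|\big).
$$

Apply this to the factors with $j>J$. Their sum $\sum\zeta_j$ equals $z\ln K+\frac12M\gamma\ln^2K+O(1+|z|)$, which cancels the prefactor in Eq. (14). Also $\sum|\zeta_j|^{3/2}=O(1+|z|^{3/2})$. The quantity averaged in $Q_K$ is therefore bounded in modulus by

$$
\prod_a\hat r_{a1}^{\,{\rm Re}\,w_a}\;\times\;\mathcal P\;\times\;e^{c_1(1+|\xi|^{3/2})}\;\times\;\exp\Big(c_2\sum_a\sum_{J<j\le K}\frac{|Y_{aj}|}j\Big).
$$

Here $\mathcal P$ is a fixed polynomial in $|\xi|$ and the $|Y_{aj}|$ with $j\le J$, and $c_2$ does not depend on $J$.

The first factor has a bounded moment of some order greater than one, because $\mathbb E\,\hat r_{a1}^{\,\nu}=K^\nu\prod_{m\le K}(1+\nu/m)^{-1}$ is bounded for $\nu>-1$. The second and third factors have bounded moments of all orders, by Eq. (B1) and the Gaussian tail of $\xi$. By Eq. (B2), the fourth has a bounded moment of any prescribed order once $J$ is large. Hölder's inequality shows that the product has a bounded moment of some order greater than one. It is therefore uniformly integrable.

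Almost surely, $\ln(r_{aj}/j)=O(j^{-1/3})$, so the product (14) converges locally uniformly in $z$. Replacing $r$ by $\hat r$ shifts $z$ inside the product by $O(K^{-1/3})$. This does not affect the limit, since $K^{-1/3}\ln K\to0$. Uniform integrability now gives $Q_K\to Q$.

Each $Q_K$ is even in $\sqrt\gamma$ and hence holomorphic in $(u,w,\gamma)$. The sequence is locally bounded, so by Vitali's theorem the convergence is locally uniform.

For $Q^\pm_{\sigma a}$, the index shift replaces $Y_{aj}$ by $Y_{a,j\pm1}+O(1/j)$. The extra term $-1/w_a$ enters only one factor and is bounded on the contour. The same proof applies.
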